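\documentclass{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{note}{Note}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\bi}{\bar{\iota}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Prym}{Prym}

\begin{document}
\title[Direct images and non-K\"ahler elliptic surfaces]
{Direct images and rank-2 bundles on non-K\"ahler elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\^{\i}nz\u{a}nescu and Moraru used a twisted Fourier-Mukai transform to
classify the rank-2 vector bundles on a non-K\"ahler elliptic surface that have a
given determinant and a given smooth irreducible spectral cover. We give a short
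direct proof, based on one inequality between divisors on a double cover of the
surface. The original statement has to be amended when the spectral cover is
unramified, or is branched under a fibre of multiplicity at least three. The same
inequality yields the classification in these cases too.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on an elliptic fibration is usually studied through its spectral
cover, which records how the bundle decomposes on the fibres. One then asks which
bundles share a given cover. For fibrations with a section, the regular ones
correspond to line bundles on the cover \cite{FMW}. A non-K\"ahler elliptic surface
$X\rightarrow B$ has no section, and may have multiple fibres. For these surfaces,
the question was treated in rank two by Br\^{\i}nz\u{a}nescu and Moraru
\cite[Theorem 4.5]{BM}. Their theorem describes the bundles with fixed determinant
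and smooth irreducible spectral cover $C$ as direct images of line bundles on the
normalisation $W$ of $X\times_BC$, parametrised by a finite extension of the Prym
variety of $C\rightarrow B$. They prove it by constructing and inverting a twisted
Fourier-Mukai transform, multiple fibres being handled on a cyclic covering of $X$.
For principal elliptic bundles, a twisted derived equivalence was later established
in \cite{BHT}.

In this article, we prove the classification without any transform. If $E$ has
spectral cover $C$, its pullback to $W$ has two line bundle quotients, which are
exchanged by the covering involution. They are isomorphic on the divisor $Z$ along
which their kernels coincide. Since $C$ is embedded in the relative Jacobian, this
forces $Z$ to lie in the pullback of the ramification divisor of $C\rightarrow B$.
But $Z$ is the ramification divisor of $W\rightarrow X$ plus a term that measures
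the failure of $E$ to be a direct image. When no multiple fibre lies over a branch
point, there is no room for that term. The argument uses neither gerbes nor the
regularity of $E$, and its only substantial tools are Grauert's theorems on direct
images.

The closest earlier arguments are those of Friedman and Morgan for algebraic
elliptic surfaces (\cite{F1}, \cite[Chapter VII]{FM}, and
\cite[Part II, Section 3]{F2}). The idea of finding a line bundle on the double
cover and comparing $E$ with its direct image is theirs, as is the counting of
components by norms of vertical divisors. The first of these ideas was applied to
non-K\"ahler surfaces in \cite{AT}; see also \cite[Section 4]{BM1}. In
\cite{FM,F2}, the comparison map is shown to be bijective, under restrictions on
the branch points, by analysing its cokernel and computing an Ext group for each
type of fibre; the smoothness of $C$ enters through the length of a higher direct
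image. Our contribution is to replace that analysis by the inequality
\eqref{inequality}, which holds along all fibres at once.

The statement in \cite{BM} turns out to be false in two special situations. If
$C\rightarrow B$ is unramified, it lists bundles with the wrong determinant. If a
fibre of multiplicity at least three lies over a branch point, it omits bundles that
are not direct images. We prove it in all other cases, and we prove corrected
versions in these two. In every case, the bundles are parametrised by finitely many
copies of the Prym variety.

We proceed as follows. The second section collects elementary facts about $W$, its
line bundles, and spectral covers. In the third, we prove the inequality and deduce
the classification, Theorem \ref{classification}. The last section, on which that
proof does not depend, counts the additional bundles created by multiple fibres
over branch points.

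\section{Line bundles and spectral covers}

Let $\pi:X\rightarrow B$ be a minimal non-K\"ahler elliptic surface with general
fibre $T$, and put $T^*=\Pic^0(T)$. It arises from its relative Jacobian
$J(X)=B\times T^*$ by logarithmic transformations \cite{Kod,BPV,Br}. Thus, every
fibre has the form $mF$, where $m=m_F\geq1$ and $F$ is a smooth elliptic curve,
which we call a {\em reduced fibre}. It has a neighbourhood
\begin{equation}\label{model}
U=(\Delta\times T)/\langle(t,z)\mapsto(\zeta t,z+a)\rangle,\qquad \pi(t,z)=t^m,
\end{equation}
where $\Delta$ is a disc, and $\zeta\in\mathbb{C}^*$ and $a\in T$ have order $m$.
In particular, $\cO(F)|_F$ has order exactly $m$. On smooth (that is, non-multiple)
fibres, these models differ by translations, so that $\Pic^0$ of each smooth fibre
is identified with $T^*$. A divisor is {\em vertical} if it is a combination of
reduced fibres, and {\em general} means ``with finitely many exceptions''. A bundle
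of degree zero on the general fibre has degree zero on every reduced fibre.

\subsection{The double cover}
Fix a smooth irreducible bisection $C\subset J(X)$, with projections
$\gamma:C\rightarrow B$ and $f:C\rightarrow T^*$. The normalisation $W$ of
$X\times_BC$ fits into a diagram
\[
\begin{CD}
W @>{\tg}>> X\\
@V{\rho}VV @VV{\pi}V\\
C @>>{\gamma}> B.
\end{CD}
\]
We write $\iota$ and $\bi$ for the involutions of the double covers $\gamma$ and
$\tg$, and $R_C$ and $R_W$ for their ramification divisors.

Near a fibre $mF$ that does not lie over a branch point, $W$ consists of two copies
of $X$. Suppose that $mF$ lies over $\gamma(c)$, with $c\in R_C$. In the model
\eqref{model}, the fibre product is given by $y^2=t^m$, where $y$ is a coordinate
at $c$. For $m$ odd, it is normalised by $(t,y)=(s^2,s^m)$. For $m$ even, its
normalisation has two sheets $(t,y)=(s,\pm s^{m/2})$, which the generator of the
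group exchanges. Hence $W$ is smooth, $\rho$ again has local models of the form
\eqref{model}, and there is a single reduced fibre $F'$ over $F$, with
\begin{equation}\label{table}
\begin{array}{lllll}
m\text{ odd:} & \rho^*c=mF', & \tg^*F=2F', & \tg_*F'=F, & F'\subset R_W;\\[2pt]
m\text{ even:}& \rho^*c=\frac m2F', & \tg^*F=F', & \tg_*F'=2F, & F'\not\subset R_W.
\end{array}
\end{equation}

\subsection{Line bundles}
Let $P_{2,W}\subset\Pic(W)$ and $P_{2,X}\subset\Pic(X)$ be the groups of line
bundles of vertical divisors. They are generated by the pullbacks from the base
and by the reductions of the multiple fibres.

\begin{lemma}\label{vertical}
(i) If a vector bundle $V$ on $W$ has a non-zero section on the general fibre, then
$V\otimes\rho^*H$ has a non-zero section for some $H\in\Pic(C)$.

(ii) A line bundle belongs to $P_{2,W}$ if and only if it is trivial on the general
fibre.

(iii) Taking the coefficients of a vertical divisor gives an exact sequence
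\[
0\rightarrow\Pic(C)\xrightarrow{\rho^*}P_{2,W}\rightarrow
\bigoplus_{F'}\mathbb{Z}/m_{F'}\rightarrow0,
\]
where $F'$ runs over the reduced fibres of $\rho$.

The same statements hold for $X\rightarrow B$.
\end{lemma}

\begin{proof}
By Grauert's theorems, $\rho_*V$ is coherent of positive rank. Since $C$ is
projective, (i) follows. If $V$ is a line bundle that is trivial on the general
fibre, the section given by (i) has no zero on that fibre, so its divisor is
vertical; this gives (ii). In (iii), the coefficient of $D$ along $F'$ is determined
modulo $m_{F'}$ by $\cO(D)|_{F'}$, so the map to the direct sum is well defined. It
is clearly surjective with kernel $\rho^*\Pic(C)$, and $\rho^*$ is injective
because $\rho_*\cO_W=\cO_C$.
\end{proof}

Let $\Sigma_C\subset C\times T^*$ be the graph of $f$. A line bundle on $W$
{\em corresponds to $\Sigma_C$} if its restriction to $\rho^{-1}(c)$ is $f(c)$ for
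general $c$, and hence for all smooth fibres. As in \cite[Theorem 4.5]{BM}, we fix
one such line bundle $L$ (see Remark \ref{existence} for its existence). By Lemma
\ref{vertical}, the others are the $L\otimes\lambda$ with $\lambda\in P_{2,W}$.

\subsection{The spectral cover}
The spectral cover of a rank-2 vector bundle $E$ on $X$ is a divisor in $J(X)$,
defined in \cite[Section 2.2]{BM}. Its horizontal part consists of the
Jordan-H\"older factors of $E$ on the fibres. It has a vertical component wherever
$E$ is unstable, a multiple fibre being first replaced by an unramified cover of
its reduction. Semistability is both preserved and detected by pullback under
finite maps of smooth curves. Therefore, to say that $E$ has spectral cover $C$ is
to say that:
\begin{itemize}
\item[(S1)] for general $c\in C$, the restriction of $E$ to $\pi^{-1}(\gamma(c))$
is $f(c)\oplus f(\iota c)$;
\item[(S2)] $E$ is semistable on every reduced fibre of $\pi$; equivalently,
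$\tg^*E$ is semistable on every reduced fibre of $\rho$.
\end{itemize}
We shall use nothing else about spectral covers.

\section{Rank two bundles with smooth spectral cover}

\subsection{Comparison with a direct image}
The fact that $C$ is a smooth curve in $J(X)$ is used through the following lemma.

\begin{lemma}\label{contact}
Let $N$ correspond to $\Sigma_C$, and let $Z$ be an effective vertical divisor on
$W$ such that $N|_Z\cong(\bi^*N)|_Z$. Then $Z\leq\rho^*R_C$.
\end{lemma}

\begin{proof}
Write $T^*=\mathbb{C}/\Lambda$ additively and set $g=f-f\circ\iota$. Recall that
$(\gamma,f)$ is an embedding. If $c\neq\iota c$, it follows that $g(c)\neq0$. If
$c=\iota c$, then $d\gamma_c=0$, so that $dg_c=2\,df_c\neq0$. The zero divisor of
$g$ is therefore $R_C$.

Let $\rho^*c=nF'$, and let $k>0$ be the coefficient of $F'$ in $Z$. Pull
$N\otimes\bi^*N^{-1}$ back to the product $\Delta\times T$ of the local model at
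$F'$, in which $\rho=s^n$. The exponential sequence identifies the line bundles of
fibre degree zero on $\Delta\times T$ with $\cO(\Delta)/\Lambda$, and those on
$\{s^k=0\}\times T$ with $(\mathbb{C}[s]/s^k)/\Lambda$, compatibly with restriction.
Our bundle has class $g(s^n)$ and is trivial on $\{s^k=0\}\times T$. Hence
$k\leq n\operatorname{ord}_c(g)$, which is the coefficient of $F'$ in $\rho^*R_C$.
\end{proof}

\begin{proposition}\label{comparison}
Let $E$ be a rank-2 vector bundle on $X$ that satisfies {\rm (S1)}.

(i) $E$ has spectral cover $C$ if and only if there is a surjection
$u:\tg^*E\rightarrow N$ onto a line bundle corresponding to $\Sigma_C$. This
quotient of $\tg^*E$ is unique.

(ii) In that case, the adjoint map $v:E\rightarrow\tg_*N$ is injective, and the
zero divisor $D$ of $\det v$ satisfies
\begin{equation}\label{inequality}
R_W+\tg^*D\leq\rho^*R_C.
\end{equation}
\end{proposition}

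\begin{proof}
(i) If $u$ exists, then on each reduced fibre $\tg^*E$ is an extension of line
bundles of degree zero, and so is semistable. Conversely, assume (S2). By (S1) and
Lemma \ref{vertical}, there is a non-zero map $\tg^*E\rightarrow L\otimes\rho^*H$.
On the general fibre, it is a non-zero map $f(c)\oplus f(\iota c)\rightarrow f(c)$,
hence a surjection with kernel $f(\iota c)$. The divisorial part of its zero locus
is thus vertical. Dividing by it, we get a map $u:\tg^*E\rightarrow N$ with finitely
many zeros, where $N$ corresponds to $\Sigma_C$. If one of these zeros lay on the
reduced fibre $F'$, the image of $u|_{F'}$ would be a quotient of $\tg^*E|_{F'}$ of
negative degree, contradicting (S2). So $u$ is surjective. The quotient is unique
because its kernel is a subbundle that is prescribed on the general fibre.

(ii) Consider the second surjection $u'=\bi^*u:\tg^*E\rightarrow\bi^*N$. On the
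general fibre, its kernel is $f(c)$. The determinant of
\[
(u,u'):\tg^*E\rightarrow N\oplus\bi^*N
\]
therefore vanishes on a vertical divisor $Z$, which is also the zero divisor of the
restriction of $u'$ to $\ker u$. On $Z$, the map $u'$ thus factors through $u$. This
gives a surjection of line bundles $N|_Z\rightarrow(\bi^*N)|_Z$, that is, an
isomorphism. By Lemma \ref{contact}, $Z\leq\rho^*R_C$.

On the other hand, $(u,u')$ is the composition of $\tg^*v$ with the canonical map
$\tg^*\tg_*N\rightarrow N\oplus\bi^*N$. The latter is an isomorphism away from
$R_W$. Near $R_W$, where $\tg$ is given by $t=s^2$, its matrix in the basis $1,s$ is
$\left(\begin{smallmatrix}1&s\\1&-s\end{smallmatrix}\right)$. Hence
$\det v\not\equiv0$ and $Z=R_W+\tg^*D$.
\end{proof}

\begin{note}
If no multiple fibre lies over a branch point, then $R_W=\rho^*R_C$. The inequality
then gives $D=0$, that is, $E\cong\tg_*N$.
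\end{note}

\subsection{Classification}
Denote by $m_iT_i$, $i\in I$, the multiple fibres of $\pi$ that do not lie over
branch points of $\gamma$, and write $\tg^*T_i=T_i'+T_i''$. Denote by $m_jT_j$,
$j\in J$, the remaining multiple fibres. By \eqref{table}, the inequality
\eqref{inequality} amounts to
\begin{equation}\label{bound}
D=\sum_{j\in J}d_jT_j,\qquad 0\leq 2d_j\leq m_j.
\end{equation}

The norm $\Nm:P_{2,W}\rightarrow P_{2,X}$ is induced by the direct image of
divisors. As for any double cover, we have
\begin{equation}\label{norm}
\det\tg_*(L\otimes\lambda)=\det(\tg_*L)\otimes\Nm\lambda,\qquad
\tg^*\Nm\lambda=\lambda\otimes\bi^*\lambda.
\end{equation}
Let $G\subset P_{2,W}$ be its kernel. Similarly, let $\Prym(C/B)$ be the kernel of
the norm $\Pic(C)\rightarrow\Pic(B)$. This is the usual Prym variety if $\gamma$ is
ramified, and two copies of it otherwise. The group used in \cite{BM} in place of
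$G$ is
\[
P^0_{2,W}/\bi:=\{\lambda\in P_{2,W}\ :\ \tg_*c_1(\lambda)=0,\
\lambda\otimes\bi^*\lambda=\cO_W\}.
\]
Finally, let $P_{2,W}^{T'-T''}\cong\bigoplus_{i\in I}\mathbb{Z}/m_i$ be the group
generated by the $\cO_W(T_i'-T_i'')$ modulo $\rho^*\Pic(C)$. (The reduction modulo
$\rho^*\Pic(C)$ is implicit in \cite{BM}, where this group is assigned the order
$\prod m_i$.)

\begin{theorem}\label{classification}
Let $C\subset J(X)$ be a smooth irreducible bisection, let $L$ be a line bundle on
$W$ corresponding to $\Sigma_C$, and let $\delta=\det(\tg_*L)$.

(i) There is a natural exact sequence
\[
0\rightarrow\Prym(C/B)\xrightarrow{\rho^*}G\rightarrow P_{2,W}^{T'-T''}\rightarrow0.
\]
In particular, $G\cong\Prym(C/B)$ when $\pi$ has no multiple fibres.

(ii) The bundles $\tg_*(L\otimes\lambda)$, $\lambda\in G$, are pairwise
non-isomorphic and have determinant $\delta$ and spectral cover $C$. If no fibre of
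multiplicity at least three lies over a branch point of $\gamma$, then every rank-2
vector bundle on $X$ with determinant $\delta$ and spectral cover $C$ is one of them.

(iii) If some fibre over a branch point of $\gamma$ has multiplicity not divisible
by four (for instance, one or two), then $G=P^0_{2,W}/\bi$.
\end{theorem}

\begin{proof}
(i) The norms map the sequence of Lemma \ref{vertical} (iii) for $W$ to the one for
$X$, and $\Pic(C)\rightarrow\Pic(B)$ is surjective. By \eqref{table}, the map on the
finite groups is the direct sum of the following: addition
$(\mathbb{Z}/m_i)^2\rightarrow\mathbb{Z}/m_i$ for $i\in I$, the identity of
$\mathbb{Z}/m_j$ for odd $m_j$, and the injection
$\mathbb{Z}/(m_j/2)\rightarrow\mathbb{Z}/m_j$ given by doubling for even $m_j$. Its
kernel is $P_{2,W}^{T'-T''}$, so the snake lemma gives (i). It also shows that, for
a vertical divisor $D$ on $X$ with coefficients $d_j$ along the $T_j$,
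\begin{equation}\label{parity}
\cO_X(D)\in\Nm(P_{2,W})\iff d_j\text{ is even for all $j\in J$ with $m_j$ even}.
\end{equation}

(ii) Let $N=L\otimes\lambda$, with $\lambda\in P_{2,W}$. Then $\tg_*N$ satisfies
(S1) and $\tg^*\tg_*N\rightarrow N$ is surjective. By Proposition
\ref{comparison} (i), the bundle $\tg_*N$ has spectral cover $C$ and determines $N$.
By \eqref{norm}, its determinant is $\delta$ exactly when $\lambda\in G$.

Conversely, let $E$ have determinant $\delta$ and spectral cover $C$, and take
$N=L\otimes\lambda$, $v$ and $D$ as in Proposition \ref{comparison}. Comparing
determinants gives $\Nm\lambda=\cO_X(D)$. Our hypothesis is that $m_j=2$ for all
$j\in J$. Each $d_j$ is then at most one by \eqref{bound}, and even by
\eqref{parity}. So $D=0$, the map $v$ is an isomorphism, and $\lambda\in G$.

(iii) The inclusion $G\subset P^0_{2,W}/\bi$ follows from \eqref{norm} and
$\tg_*c_1(\lambda)=c_1(\Nm\lambda)$. Let $\lambda\in P^0_{2,W}/\bi$ and
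$A=\Nm\lambda$. Then $\tg^*A$ has a nowhere vanishing section $\sigma$, and
$\bi^*\sigma=\pm\sigma$. Let $mF$ be a fibre as in the hypothesis. By \eqref{table},
$A|_F$ has odd order. Since $A^2=\Nm\tg^*A$ is trivial, so is $A|_F$. Thus
$\sigma|_{F'}$ is pulled back from $F$, and the sign is $+$. Consequently, $\sigma$
descends to a trivialisation of $A$.
\end{proof}

\begin{remark}\label{sharp}
Theorem 4.5 of \cite{BM} consists of (i) and (ii), with $P^0_{2,W}/\bi$ in place of
$G$ and no condition on the multiple fibres. We have just proved it when $\gamma$ is
ramified and no fibre of multiplicity at least three lies over a branch point. It
fails in all other cases. If $\gamma$ is unramified, let $\eta\in\Pic^0(B)$ be the
element of order two that defines it, and choose $M\in\Pic^0(C)$ of norm $\eta$.
Then $\rho^*M\in P^0_{2,W}/\bi$, whereas $\tg_*(L\otimes\rho^*M)$ has determinant
$\delta\otimes\pi^*\eta\neq\delta$. Here the remedy is to use $G$. If some
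$m_j\geq3$, then some bundles are missing from the list, as we show next.
\end{remark}

\section{The local geometry of a multiple fibre over a branch point}

We now allow arbitrary multiplicities. Proposition \ref{comparison} attaches a pair
$(N,D)$ to every bundle with spectral cover $C$, and it remains to count the bundles
with a given pair. This is a question on the divisor $D$.

\subsection{Descent of line bundles}

\begin{lemma}\label{descent}
Let $mF$ be a fibre over a branch point $\gamma(c)$, let $1\leq d\leq m/2$, and put
$S=\tg^*(dF)$. Then $H^0(\cO_S)=\mathbb{C}$. If $N$ corresponds to $\Sigma_C$, the
number of $K\in\Pic(dF)$ with $\tg^*K\cong N|_S$ is one for $m$ odd, and two for $m$
even.
\end{lemma}

\begin{proof}
By \eqref{table}, we have $S=kF'\leq\rho^*c$ for some $k$. For $0<r<k$, the line
bundle $\cO(-rF')|_{F'}$ is therefore non-trivial of degree zero. It follows that
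$H^0(\cO_S)=\mathbb{C}$.

Let us construct one $K$. The model \eqref{model} has a projection
$p:U\rightarrow T/\langle a\rangle=F$. Near $c$, lift $f$ through the isogeny
$\Pic^0(F)\rightarrow T^*$ to a map $\tilde f$. Let $N_0$ be the pullback of the
Poincar\'e bundle of $\Pic^0(F)\times F$ by $(\tilde f\circ\rho,p\circ\tg)$. It
agrees with $N$ on the general fibre near $F'$. The proof of Lemma
\ref{vertical} (ii), applied over a small disc, then gives $N\cong N_0(eF')$ near
$F'$, for some integer $e$. Since $S\leq\rho^*c$, the bundle $N_0|_S$ is the pullback
of $p^*\tilde f(c)|_{dF}$. Near $F'$, the bundle $\cO(F')$ is the pullback of
$\cO(F)$ if $m$ is even, and of $\cO(\frac{m+1}2F)$ if $m$ is odd. Hence $K$ exists.

It remains to find the kernel of $\tg^*:\Pic(dF)\rightarrow\Pic(S)$. Split
$\tg_*\cO_S=\cO_{dF}\oplus\eta$ into its invariant and anti-invariant parts. If
$\sigma$ trivialises $\tg^*K$, then $\bi^*\sigma=\pm\sigma$, because
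$H^0(\cO_S)=\mathbb{C}$. If the sign is $+$, then $\sigma$ descends and $K$ is
trivial. This is always so for $m$ odd, since $\bi$ then has fixed points on $S$.
For $m$ even, $S\rightarrow dF$ is unramified, so $\tg^*\eta$ is trivial, and the
sign $-$ means that $\sigma$ trivialises $K\otimes\eta$. As $H^0(\eta)=0$, the kernel
then has exactly two elements.
\end{proof}

\subsection{The general classification}
Put $\kappa(m)=(m+1)/2$ for $m$ odd, and $\kappa(m)=1+2\lfloor m/4\rfloor$ for $m$
even. Observe that $\kappa(m)=1$ only when $m\leq2$.

\begin{theorem}\label{general}
Let $C$, $L$ and $\delta$ be as in Theorem \ref{classification}, with no condition on
the multiple fibres. The rank-2 vector bundles on $X$ with determinant $\delta$ and
spectral cover $C$ are parametrised by $\prod_{j\in J}\kappa(m_j)$ copies of $G$,
that is, by
\[
\prod_{i\in I}m_i\cdot\prod_{j\in J}\kappa(m_j)
\]
copies of $\Prym(C/B)$. Those of the form $\tg_*(L\otimes\lambda)$, with
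$\lambda\in P_{2,W}$, make up exactly one copy of $G$.
\end{theorem}

\begin{proof}
Fix $N=L\otimes\lambda$ and a divisor $D$ as in \eqref{bound}, and let $E$ be a
bundle with pair $(N,D)$. The automorphisms of $N$ are scalars, so the subsheaf
$v(E)\subset\tg_*N$ depends only on the isomorphism class of $E$. As $u$ is
surjective, $v$ vanishes nowhere. In suitable local frames, its matrix is thus
$\operatorname{diag}(1,h)$, where $h$ is an equation of $D$. Hence $v(E)$ is the
inverse image of a line subbundle $K\subset(\tg_*N)|_D$, and the adjoint map
$\tg^*K\rightarrow N|_{\tg^*D}$ is surjective, that is, an isomorphism.

Conversely, such an isomorphism embeds $K$ as a line subbundle of $(\tg_*N)|_D$. The
inverse image $E\subset\tg_*N$ of $K$ is locally free and satisfies (S1), and
$\tg^*E\rightarrow N$ is surjective. So $E$ has spectral cover $C$ and pair $(N,D)$.
By Lemma \ref{descent}, the isomorphism is unique up to a scalar on each connected
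component, so the subbundle depends only on the class of $K$ in $\Pic(D)$. By the
same lemma, there are exactly $2^r$ bundles with pair $(N,D)$, where $r$ is the
number of $j$ with $m_j$ even and $d_j>0$.

These bundles have determinant $\delta$ if and only if $\Nm\lambda=\cO_X(D)$. By
\eqref{parity}, this equation is solvable exactly when $d_j$ is even for every even
$m_j$, and its solutions then form a coset of $G$. An odd $m_j$ thus allows
$(m_j+1)/2$ values of $d_j$, each counted once. An even $m_j$ allows $d_j=0$, counted
once, and $\lfloor m_j/4\rfloor$ positive values, each counted twice. The bundles
$\tg_*(L\otimes\lambda)$ are those with $D=0$.
\end{proof}

\begin{remark}\label{existence}
A line bundle $L$ corresponding to $\Sigma_C$ always exists (compare
\cite[Section 2]{BM1}). Indeed, the construction of $N_0$ above works near any fibre.
The resulting bundles define a section of $R^1\rho_*\cO_W^*$, which lifts to
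$\Pic(W)$ because $H^2(C,\cO_C^*)=0$. By (S1) and Lemma \ref{vertical}, any bundle
with spectral cover $C$ has determinant $\det(\tg_*L)\otimes\cO_X(D')$, with $D'$
vertical. This determinant is obtained from another choice of $L$ exactly when $D'$
satisfies \eqref{parity}. In general, the proof of Theorem \ref{general} applies with
the equation $\Nm\lambda=\cO_X(D+D')$. One only has to replace $\kappa(m_j)$ by
$2\lceil m_j/4\rceil$ whenever $m_j$ is even and $D'$ has odd coefficient along
$T_j$.
\end{remark}

\begin{example}
Both exceptions in Remark \ref{sharp} occur. For the first, take an isogeny
$\gamma:T^*\rightarrow B$ of degree two, a primary Kodaira surface over $B$ with
fibre $T$, and $C=\{(\gamma(q),q):q\in T^*\}$. For the second, take the Hopf surface
\[
X=(\mathbb{C}^2\setminus\{0\})/\langle(z,w)\mapsto(2z,8w)\rangle,\qquad
\pi(z,w)=z^3/w\in\mathbb{P}^1,
\]
whose only multiple fibre is the triple fibre over $0$. Define $C$ by the same
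formula, where $\gamma:T^*\rightarrow\mathbb{P}^1$ now has degree two and is branched
at $0$. The bundles with determinant $\delta$ and spectral cover $C$ then form two
copies of $\Prym(C/\mathbb{P}^1)\cong T^*$, and the bundles $\tg_*(L\otimes\lambda)$
account for only one of them.
\end{example}

\end{document}
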